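# Stochastic Knapsack, Utility Maximization and Bin Packing Without Poisson Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yuan used Le Cam's Poisson approximation theorem to obtain approximation schemes for adaptive stochastic knapsack with correlations and cancellations, Bayesian online selection, expected utility maximization and stochastic bin packing. We give short, self-contained proofs of these results. The adaptive results follow from a telescoping sum and the classical trimming of a dynamic program. The others follow from the Weierstrass theorem and one lemma that divides the items into a constant number of interchangeable classes.

## 1. Results and background

Throughout, $\varepsilon>0$ is fixed and the items are $[n]=\{1,\dots,n\}$. Sizes and profits are nonnegative, and different items are independent. Distributions are discrete and given explicitly by rational numbers.

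### The theorems

**Adaptive knapsack.** Each item $b$ has a nonempty list $A_b$ of *actions*. Playing an action $a\in A_b$ uses up $b$ and reveals a random size and profit $(X_a,P_a)$, which may be correlated. The profit is collected if the total size so far, including $X_a$, is at most the capacity. Let $\mathrm{OPT}$ be the largest expected profit of an adaptive policy with capacity $1$.

Ordinary stochastic knapsack has one action per item. Cancelling a job $(X,P)$ at time $t$ is the action $(\min(X,t),\,P\,\mathbf 1[X\le t])$, where $t$ ranges over the support of $X$. In *Bayesian online selection*, the policy picks an item, sees its size and profit, and then accepts or rejects it irrevocably.

**Theorem A** ([LY, Theorems 1.5, 1.6, 1.8 and 5.1]). *For adaptive knapsack and for Bayesian online selection, one can compute in polynomial time a policy with expected profit at least $(1-\varepsilon)\mathrm{OPT}$ at capacity $1+\varepsilon$.*

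**Utility maximization.** Item $b$ has a random size $X_b$, and $X(S)=\sum_{b\in S}X_b$. Fix a continuous function $\mu:[0,\infty)\to[0,\infty)$ tending to $0$ at infinity. We want to maximize $u(S)=\mathbb E\,\mu(X(S))$ over a nonempty family $\mathcal F$ of feasible sets. We consider two kinds of algorithm for $\mathcal F$.

- An *exact algorithm* takes nonnegative integer weights and a target. In pseudopolynomial time it finds a feasible set of exactly that weight, if one exists.
- A *multidimensional PTAS* takes a fixed number of nonnegative weight functions, a budget for each, and a fixed $\gamma>0$. In polynomial time it finds a feasible set within $1+\gamma$ times every budget, or correctly reports that no feasible set meets the budgets.

**Theorem B** ([LY, Theorems 1.1 and 1.2]). *One can find $S\in\mathcal F$ with $u(S)\ge\max_{\mathcal F}u-\varepsilon$ in polynomial time if (i) $\mathcal F$ has an exact algorithm, or (ii) $\mathcal F$ has a multidimensional PTAS and $\mu$ is nonincreasing.*

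**Theorem C** ([LY, Theorem 1.3]). *Suppose the items can be packed into $k$ bins of capacity $1$, each overflowing with probability at most $p$. Then in polynomial time one can pack them into at most $k$ bins of capacity $1+\varepsilon$, each overflowing with probability at most $p+\varepsilon$.*

### Previous work

Dean, Goemans and Vondrák [DGV] gave the first constant-factor approximation for adaptive stochastic knapsack. Bhalgat, Goel and Khanna [BGK] introduced block-adaptive policies and proved Theorem A for the ordinary problem. Li and Deshpande [LD] proved Theorem B(i) using Fourier series. The remaining statements are due to Li and Yuan [LY]. The utility theorems in [LD] and [LY] assume a Hölder and a Lipschitz condition respectively.

Fu, Li and Xu [FLX] extended the adaptive argument to dynamic programs with a constant number of levels. Theirs is the closest proof to ours that I know. It uses block policies, order-independent approximations to the behaviour of a block, and a dynamic program over rounded "signatures". Segev and Singla [SS] obtain faster schemes for related probing problems through LP rounding. Without extra capacity, [Ma] and [BT] give constant-factor adaptive guarantees, and [De] gives schemes for fixed-set knapsack with special distributions. For Theorems B(ii) and C, I know no proofs other than those in [LY].

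### What is new

The contribution is the proofs, which rest on three simplifications.

1. **Blocks are cut by one probability alone.** The loss then telescopes (Lemma 2). The proof in [LY] also requires all continuation values to be nearly constant on a block, and it uses an auxiliary knapsack.
2. **Blocks are evaluated exactly.** Once each block is sorted by item index, the policy can be built item by item using nonnegative linear maps (Lemma 4). This removes signatures, the approximation of block distributions, and the comparison of policies with equal signatures. It also removes the preliminary constant-factor estimate of $\mathrm{OPT}$ that [LY] imports.
3. **One class lemma gives Theorems B(ii) and C** (Lemma 6). It replaces size discretization, Le Cam's theorem, stochastic dominance of compound Poisson laws, and the LP for vector scheduling.

The only outside results we use are the Weierstrass approximation theorem and Kolmogorov's inequality, $\Pr[\max_{t\le n}|D_t|>x]\le\mathbb E D_n^2/x^2$ for a martingale $(D_t)$. Borrowed ideas are credited where they appear.

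Sections 2 and 3 are independent. In both we take $1/\varepsilon$ to be a large integer and prove the theorems with $O(\varepsilon)$ in place of $\varepsilon$, which suffices. We do not repeat the deductions by which [LY] obtains its constant-factor corollaries (Theorems 1.4 and 1.7), or treat its further variants.

## 2. Proof of Theorem A

### 2.1 A game with a constant number of levels

We begin with mean-preserving rounding, as do [BGK, LY]. Put $\eta=\varepsilon^3$ and $K=(1+\varepsilon)/\eta$. Let $Y_a=\lfloor X_a/\eta+\xi\rfloor$, where $\xi$ is a fresh uniform variable in $[0,1)$.

The *game* starts at level $0$. Playing action $a$ at level $s$ uses up its item, pays $P_a\mathbf 1[\eta s+X_a\le1+\varepsilon]$, and raises the level by $Y_a$. The action *jumps* if $Y_a\ne0$. The game ends when the level exceeds $K$. Write
$$p_a(j)=\Pr[Y_a=j],\qquad r_a(s)=\mathbb E\big[P_a\mathbf 1[\eta s+X_a\le1+\varepsilon]\big].$$
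Note that $r_a$ is nonincreasing and vanishes for $s>K$.

Let $V(s,S)$ be the optimal value from level $s$ when the unused items are $S$. It is zero if $s>K$ or $S=\emptyset$. Otherwise
$$V(s,S)=\max_{b\in S,\ a\in A_b}\Big(r_a(s)+\sum_{j=0}^Kp_a(j)\,V(s+j,S\setminus\{b\})\Big).\tag{1}$$
By induction on $|S|$, the function $V$ is nonincreasing in $s$ and nondecreasing in $S$. In particular $0\le V(s,S)\le V^*:=V(0,[n])$.

**Lemma 1.** *We have $V^*\ge(1-2\varepsilon)\mathrm{OPT}$. Conversely, a game strategy of value $v$ earns at least $v-2\varepsilon V^*$ in a knapsack of capacity $1+2\varepsilon$.*

*Proof.* Under any strategy, let $s$ be the current level and $W$ the true total size so far. Since $\mathbb E[\eta Y_a\mid X_a]=X_a$, the error $D=\eta s-W$ is a martingale. Its increments satisfy
$$\mathbb E(\eta Y_a-X_a)^2\le\eta^2\Pr[Y_a\ne0].$$
To see this, condition on $X_a$. If $X_a\ge\eta$, a jump is certain and the error is at most $\eta$. If $X_a<\eta$, then $Y_a$ is a Bernoulli variable, whose variance is at most its mean.

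A game has at most $K+1$ jumps, so at its end $\mathbb ED^2\le(K+1)\eta^2\le2\eta$. Call the first moment with $|D|>\varepsilon$ *failure*. By Kolmogorov's inequality, failure occurs with probability at most $2\eta/\varepsilon^2=2\varepsilon$. For an action started before failure,
$$W+X_a\le1\ \Longrightarrow\ \eta s+X_a\le1+\varepsilon\ \Longrightarrow\ W+X_a\le1+2\varepsilon.$$

Play the optimal knapsack policy in the game. By the first implication, every profit it collects from an action started before failure is also paid in the game. Given the history at failure, its expected later profit is at most $\mathrm{OPT}$. This proves the first claim.

The second claim follows in the same way from the second implication, because the expected game payoff after failure is at most $V^*$. ∎

### 2.2 A constant number of sorted passes suffices

A *pass* is a possibly empty list of actions of distinct items, **in increasing order of item index**. It is played until the first jump or the end of the list. Its *outcome* is the size of that jump, or $0$ if there is none.

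A *plan of depth $H$* assigns a pass to each word $v$ over $\{0,\dots,K\}$ of length less than $H$. No item may occur both at a word and at a proper extension of that word. To execute a plan, start at the empty word. At $v$, play its pass, and on outcome $j$ move to $vj$. Stop when the game ends or the word has length $H$.

Plans are a form of the block policies of [BGK]. The idea of continuing from the end of a block comes from [LY]. Stopping a block at its first jump, and truncating by total jump probability, come from [FLX].

**Lemma 2.** *Some plan of depth $H=\mathrm{poly}(1/\varepsilon)$ has value at least $(1-\varepsilon)V^*$.*

*Proof.* Put $\delta=\varepsilon/((K+1)(K+2))$ and $\ell=4/\delta^2$. We prove the following by downward induction on $s\le K$:

> For every $S$, there is a plan of depth $(K+1-s)\ell$, using only items of $S$, whose value from level $s$ is at least $V(s,S)-(K+1-s)(K+2)\delta V^*$.

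At levels above $K$ the empty plan is optimal. The case $s=0$, $S=[n]$ is the lemma.

Let $a_1,a_2,\dots$ be the actions that an optimal strategy given by (1) plays from $(s,S)$ as long as there is no jump. Let $S_t$ be the set of items left after $a_t$, with $S_0=S$. Let $h_t=1-p_{a_t}(0)$ be the jump probability of $a_t$, and let $q_t=\prod_{i<t}(1-h_i)$ be the probability of reaching $a_t$ without a jump.

Take the first $m$ for which $h_1+\dots+h_m\ge1/\delta$ or $S_m=\emptyset$. Then $q_{m+1}V(s,S_m)\le e^{-1/\delta}V^*\le\delta V^*$. Unrolling (1) therefore gives
$$V(s,S)-\delta V^*\ \le\ \sum_{t=1}^m q_t\Big(r_{a_t}(s)+\sum_{j=1}^Kp_{a_t}(j)\,V(s+j,S_t)\Big)\ \le\ V^*.\tag{2}$$

Cut $1,\dots,m$ greedily into *blocks*. The next block is the longest interval with $\sum h_t\le\delta$, or a single index if that index has $h_t>\delta$. Two consecutive blocks have total more than $\delta$, while $h_1+\dots+h_m\le2/\delta$. So there are at most $\ell$ blocks. Let $\bar t$ be the last index in the block containing $t$.

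Our plan sorts each block by item index and plays the blocks as successive passes. If $a_t$ jumps by $j$, it switches to the inductive plan for $(s+j,S_{\bar t})$. It never repeats an item and has the required depth. Its value is obtained from the sum in (2) by three substitutions.

*Discarding the rest of the block: replace $S_t$ by $S_{\bar t}$.* This costs nothing on singleton blocks. Any other block $\{x+1,\dots,y\}$ has total jump probability at most $\delta$. By monotonicity of $V$, its cost is at most
$$\delta\sum_{j=1}^K\big(V(s+j,S_x)-V(s+j,S_y)\big).$$
These expressions are nonnegative, and their sum over all blocks telescopes to at most $K\delta V^*$.

*Induction: replace $V(s+j,S_{\bar t})$ by the value of the inductive plan.* The coefficients $q_tp_{a_t}(j)$ are probabilities of disjoint events. So this costs at most $(K-s)(K+2)\delta V^*$.

*Sorting: replace $q_t$ by the probability of reaching $a_t$ in the new order.* Sorting does not change the probability of reaching a block. Once a block is reached, each of its actions is reached with probability at least $1-\delta$. The new coefficient is thus at least $(1-\delta)q_t$. The terms are nonnegative and their sum is still at most $V^*$, so this costs at most $\delta V^*$.

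Together with the loss in (2), the total loss is at most $(K+1-s)(K+2)\delta V^*$. ∎

### 2.3 Finding a plan

The next lemma is the trimming technique of Ibarra and Kim [IK]; see also Woeginger [W]. Inequalities between vectors are coordinatewise.

**Lemma 3.** *Fix $d$. We are given a nonnegative rational vector $x\in\mathbb Q^d$, lists $\mathcal M_1,\dots,\mathcal M_N$ of nonnegative rational $d\times d$ matrices, and a rational $\gamma\in(0,1)$. Call the vectors $M_N\cdots M_1x$ with $M_i\in\mathcal M_i$ reachable. In time polynomial in the input length and $1/\gamma$, we can list reachable vectors, with the choices producing them, so that every reachable $y$ has a listed $y'\ge(1-\gamma)y$.*

*Proof.* Put $\rho=1-\gamma/N$. Divide each coordinate axis into $\{0\}$ and the intervals $(\rho^{k+1},\rho^k]$, $k\in\mathbb Z$. This divides the nonnegative orthant into boxes. Start with $x$. At step $i$, apply every matrix in $\mathcal M_i$ to every vector kept at the previous step, and keep one result per box.

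Nonnegative matrices preserve inequalities. By induction, every $y$ obtainable in $i$ steps has a kept vector $y'\ge\rho^iy$. Finally, $\rho^N\ge1-\gamma$.

All coordinates that arise have at most $L$ bits, where $L$ is polynomial in the input length. So the nonzero ones lie in $[2^{-L},2^L]$, and only $O(LN/\gamma)^d$ boxes occur. ∎

**Lemma 4.** *For fixed $H$, we can find in polynomial time a plan of depth $H$ whose value is at least $1-\varepsilon$ times that of the best such plan.*

*Proof.* The pass at word $v$ is played at level $s(v)$, the sum of the letters of $v$. Let $R(v)$ be its expected payoff and $Q_j(v)$ the probability that its outcome is $j$. The value of the plan is exactly
$$\sum_vR(v)\prod_{i=1}^{|v|}Q_{v_i}(v_1\cdots v_{i-1}).\tag{3}$$
This is a polynomial of degree at most $H$, with nonnegative coefficients, in a constant number of variables.

An empty pass has $Q_0=1$ and all its other variables zero. Appending action $a$ to the pass at $v$ applies the nonnegative linear map
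$$R\leftarrow R+r_a(s(v))\,Q_0,\qquad Q_j\leftarrow Q_j+p_a(j)\,Q_0\quad(1\le j\le K),\qquad Q_0\leftarrow p_a(0)\,Q_0.$$

Because passes are sorted, the plans are precisely the results of the following procedure. For $b=1,\dots,n$, choose a set of words, none a prefix of another, and append an action of $b$ at each of them.

There is a constant number of words. So each step has polynomially many choices, and each choice is a nonnegative linear map on the variables of (3). Apply Lemma 3 with $\gamma=\varepsilon/H$ and return the listed plan that maximizes (3). Its value is at least $(1-\gamma)^H\ge1-\varepsilon$ times the best. ∎

### 2.4 Completing the proof

**Adaptive knapsack.** Lemmas 2 and 4 give a plan of value at least $(1-2\varepsilon)V^*$. By Lemma 1, it earns at least $(1-4\varepsilon)V^*\ge(1-6\varepsilon)\mathrm{OPT}$ at capacity $1+2\varepsilon$.

**Bayesian online selection.** An action is now a set of outcomes to accept, and a rejected outcome has size and profit zero. Lemma 1 applies as before, but there are exponentially many actions.

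The vector $(r_a(0),\dots,r_a(K),p_a(0),\dots,p_a(K))$ is a sum over the item's outcomes. Each outcome contributes one of two nonnegative vectors, according to whether it is accepted. Adding a fixed vector is a linear map once we append a constant coordinate $1$. So Lemma 3, with $\gamma=\varepsilon/n$, lists polynomially many actions per item such that every action is dominated, up to a factor $1-\varepsilon/n$, by a listed one.

By induction in (1), keeping only the listed actions multiplies $V(s,S)$ by at least $(1-\varepsilon/n)^{|S|}\ge1-\varepsilon$. Lemmas 2 and 4 then give a plan of value at least $(1-3\varepsilon)V^*$, and Lemma 1 finishes the proof.

**Deterministic policies.** Our policy uses randomness only to choose $Y_a$, and this can be removed. For accounting purposes, round sizes up to multiples of $\varepsilon/n$ and add $\varepsilon$ to the capacity. Everything that fitted before still fits. There are now polynomially many pairs (position in the plan, rounded load). Backward induction over these pairs finds the best deterministic choice of $Y_a$ after each observed outcome, which does at least as well as the random choice. ∎

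## 3. Proofs of Theorems B and C

For a function $w$ on items, write $w(S)=\sum_{b\in S}w(b)$.

### 3.1 Additive weights

Approximating $\mu$ by a sum of exponentials is the idea of [LD], where the exponentials are complex. Real exponentials give positive weights that are comparable with one another. This is what makes Lemma 6 possible.

**Lemma 5.** *There are constants $d,L,c_1,\dots,c_d$ and $\delta\in(0,1)$, depending only on $\mu$ and $\varepsilon$, with $\delta\sum_k|c_k|\le\varepsilon$, for which the following holds. In polynomial time we can compute positive rationals $w_k(b)$ such that, for all $b$, $k$ and $S$,*
$$w_1(b)\le w_k(b)\le d\,w_1(b)\le d(L+1),\tag{4}$$
$$\Big|u(S)-\sum_{k=1}^dc_ke^{-w_k(S)}\Big|\le3\varepsilon.\tag{5}$$

*Proof.* Choose an integer $L$ with $\mu\le\varepsilon$ on $[L,\infty)$. Replace each $X_b$ by $\min(X_b,L)$. This changes $u$ by at most $\varepsilon$.

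The function $y\mapsto\mu(-\ln y)$ extends continuously to $[0,1]$, with value $0$ at $0$. Approximate it within $\varepsilon/2$ by a polynomial with rational coefficients, and drop the constant term. This gives
$$\Big|\mu(x)-\sum_{k=1}^dc_ke^{-kx}\Big|\le\varepsilon\qquad(x\ge0).$$
Put $\delta=\varepsilon/(1+\sum_k|c_k|)$ and $w_k(b)=-\ln\mathbb Ee^{-kX_b}$. Independence gives $\mathbb Ee^{-kX(S)}=e^{-w_k(S)}$, and hence (5) with error $2\varepsilon$. We have $0\le w_1(b)\le L$, and Jensen's inequality gives $w_1(b)\le w_k(b)\le k\,w_1(b)$.

Finally, approximate the weights within $\delta/(dn)$ by positive rationals, and move each $w_k(b)$ to the nearest point of $[w_1(b),d\,w_1(b)]$. Each weight changes by at most $\delta/n$ in all. This ensures (4) and adds at most $\varepsilon$ to the error in (5). ∎

In particular, for any $S$ we can compute in polynomial time an estimate $\tilde u(S)$ within $4\varepsilon$ of $u(S)$.

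**Proof of Theorem B(i).** We use the encoding of [PY], as in [LD, LY]. Put $g_k(b)=\lfloor n\,w_k(b)/\delta\rfloor$. Choose an integer $B=O(n^2)$ larger than every $g_k([n])$, and give item $b$ the weight $\sum_kg_k(b)B^{k-1}$.

Two sets of equal weight have equal sums $g_k$, so their sums $w_k$ differ by at most $\delta$. By (5), their utilities differ by at most $7\varepsilon$. Run the exact algorithm for every target below $B^d$, and return the set found with the largest $\tilde u$. It is within $15\varepsilon$ of optimal. ∎

### 3.2 The class lemma

We group large vectors by value and small vectors by direction, a familiar device in vector scheduling (see [BOVZ]).

**Lemma 6.** *There are integers $N,M$, depending only on $\mu$ and $\varepsilon$, for which the following holds. In polynomial time we can partition the items into at most $N$ classes and give them masses $m(b)\in(0,1]$ such that:*

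*(a) If $|m(S\cap C)-m(T\cap C)|<1$ for every class $C$, then $|u(S)-u(T)|\le9\varepsilon$.*

*(b) If $m(S)>M$, then $u(S)\le4\varepsilon$.*

We call sets $S,T$ as in (a) *similar*.

*Proof.* For a constant $\theta>0$ chosen below, put $m(b)=\min(1,w_1(b)/\theta)$. Call $b$ *heavy* if $m(b)=1$, and *light* otherwise. By (4), the ratio $w_k(b)/m(b)$ lies in $[\theta,d\theta]$ for light items and in $[\theta,d(L+1)]$ for heavy items. Round it down to the nearest number $z_k(b)$ of the form $\theta(1+\delta)^i$, with $i$ an integer.

Put two items in the same class if they are both heavy or both light, and have the same vector $z$. There are at most $N_0=\lceil1+\log_{1+\delta}d\,\rceil^d$ light classes, **whatever the value of $\theta$**. Choose $\theta=\delta/(dN_0)$. The number of heavy classes is then also bounded by a constant.

Define $v_k(S)=\sum_Cm(S\cap C)\,z_k(C)$. Then $v_k(S)\le w_k(S)\le(1+\delta)v_k(S)$, so
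$$0\le e^{-v_k(S)}-e^{-w_k(S)}\le\delta\,v_k(S)\,e^{-v_k(S)}\le\delta.$$

Let $S$ and $T$ be similar. Their masses in a heavy class are integers, and hence equal. Each light class contributes at most $d\theta$ to $|v_k(S)-v_k(T)|$, so this difference is at most $N_0d\theta=\delta$. Therefore $|e^{-w_k(S)}-e^{-w_k(T)}|\le3\delta$, and (5) gives (a).

For (b), take $M=\lceil1/(\delta\theta)\rceil$. If $m(S)>M$, then $w_k(S)\ge\theta\,m(S)>1/\delta$. So $e^{-w_k(S)}\le\delta$ for every $k$, and (5) gives (b). ∎

### 3.3 Proof of Theorem B(ii): pad the solution

Use one weight function $S\mapsto m(S\cap C)$ for each class $C$. Run the multidimensional PTAS with $\gamma=1/(2M+2)$ for every choice of budgets $B_C\in\{\frac12,1,\frac32,\dots,M+\frac12\}$. Run it once more with all budgets equal to $n$, so that some feasible set is found. Return the set found with the largest $\tilde u$.

Let $S^*$ be optimal. If $m(S^*)>M$, every feasible set is within $4\varepsilon$ of optimal, by Lemma 6(b). Otherwise, some run has
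$$m(S^*\cap C)<B_C\le m(S^*\cap C)+\tfrac12\qquad\text{for all }C.$$
Since $\gamma B_C<\frac12$, this run returns a feasible set $S$ with $m(S\cap C)<m(S^*\cap C)+1$ for all $C$.

For the analysis only, enlarge $S$ to a set $T$, which need not be feasible. Start with $T=S$. While some class has $m(T\cap C)<m(S^*\cap C)$, add to $T$ an item of $(S^*\cap C)\setminus T$. Masses are at most $1$, so the final $T$ is similar to $S^*$. Since $\mu$ is nonincreasing and $S\subseteq T$,
$$u(S)\ge u(T)\ge u(S^*)-9\varepsilon.$$
Selecting by $\tilde u$ loses at most $8\varepsilon$ more. ∎

### 3.4 Proof of Theorem C: cut each class into intervals

Let $\mu$ equal $1$ on $[0,1]$, equal $0$ on $[1+\varepsilon,\infty)$, and be linear in between. Then
$$\Pr[X(S)\le1]\le u(S)\le\Pr[X(S)<1+\varepsilon].$$
Call $S$ *acceptable* if $\tilde u(S)\ge1-p-13\varepsilon$. An acceptable set overflows capacity $1+\varepsilon$ with probability at most $p+17\varepsilon$.

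Apply Lemma 6 and order each class arbitrarily. A *prefix set* is a union of one prefix from each class. There are at most $(n+1)^N$ prefix sets. Draw an arc $T\to T'$ between prefix sets whenever $T\subseteq T'$ and $T'\setminus T$ is acceptable. Find a shortest path from $\emptyset$ to $[n]$, and use the successive differences as bins. This is the usual dynamic program for a constant number of item types [HS].

It remains to exhibit a path of length $k$. Let $O_1,\dots,O_k$ be the packing in the hypothesis, so that $u(O_i)\ge1-p$. Let $T_i$ contain, from each class $C$, the shortest prefix of mass at least
$$m\big((O_1\cup\dots\cup O_i)\cap C\big).$$
Then $\emptyset=T_0\subseteq T_1\subseteq\dots\subseteq T_k=[n]$. Each prefix exceeds its target by an amount in $[0,1)$, so $T_i\setminus T_{i-1}$ is similar to $O_i$. By Lemma 6(a), its utility is at least $1-p-9\varepsilon$, and so it is acceptable. ∎

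## 4. Dependence on $\varepsilon$

The theorems assert polynomial time for fixed $\varepsilon$. We record the exponents for comparison with [LY].

In Theorem A there are $2^{\mathrm{poly}(1/\varepsilon)}$ words. The running time on an input of length $I$ is therefore $I^{2^{\mathrm{poly}(1/\varepsilon)}}$, of the same form as in [LY].

For Section 3, suppose as in [LY] that $\mu\le1$ has support in a fixed interval and Lipschitz constant $\mathrm{poly}(1/\varepsilon)$. Bernstein polynomials then give $d=\mathrm{poly}(1/\varepsilon)$ and $\sum_k|c_k|\le3^d$, so $N=2^{\mathrm{poly}(1/\varepsilon)}$. The exponent of the running time is $\mathrm{poly}(1/\varepsilon)$ in Theorem B(i) and $2^{\mathrm{poly}(1/\varepsilon)}$ in Theorem C, again as in [LY].

Theorem B(ii) involves a trade-off. We call the multidimensional PTAS a number of times independent of $n$, where [LY] makes $n^{\mathrm{poly}(1/\varepsilon)}$ calls. However, our calls have dimension and inverse accuracy $2^{\mathrm{poly}(1/\varepsilon)}$, where theirs have $\mathrm{poly}(1/\varepsilon)$.
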